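\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tod}{\stackrel{d}{\to}}
\newcommand{\eqd}{\stackrel{d}{=}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{Brown-Resnick limits of squared Bessel processes\\ via order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Engelke and Hashorva showed that rescaled maxima of independent squared Bessel
processes, and of scalar products of Brownian motions, converge weakly to the
Brown-Resnick process. We give a short elementary proof of both results. After the
particles are ranked by their distance from the origin at time one, all sample sizes
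can be coupled so that the maxima converge almost surely, uniformly on bounded
intervals. We also correct an additive constant in the centering of the scalar products.

\medskip\noindent
\emph{Keywords:} Bessel process, Brown-Resnick process, coupling, functional
convergence, order statistics
\end{abstract}

\section{Introduction}\label{sec:intro}

Pointwise maxima of many independent processes are a basic object of spatial extreme
value theory. Brown and Resnick \cite{BR} identified their limit for Brownian motions
observed in a shrinking time window, and Kabluchko, Schlather and de Haan \cite{KSH}
extended this to a wide class of Gaussian processes. The finite-dimensional laws of the
limits are those of H\"usler and Reiss \cite{HR}. By a result of Hashorva, Kabluchko
and W\"ubker \cite{HKW}, these laws also attract maxima of chi-square vectors.

Consider now $n$ independent Brownian particles in $\R^m$. Das, Engelke and Hashorva
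\cite{DEH} proved that the squared distance from the origin to the farthest particle,
suitably rescaled, converges to the Brown-Resnick process in the space of continuous
functions. They obtained the same limit for scalar products of Brownian motions.
Following the proof of \cite[Theorem 17]{KSH}, they show that particles starting low
are negligible, remove a quadratic remainder, and then establish finite-dimensional
convergence and tightness. To apply this scheme they use the Piterbarg inequality and,
for scalar products, tail and density asymptotics for products of random variables.
Related limit theorems are proved with point processes. Engelke and Kabluchko \cite{EK}
combine them with a truncation to treat L\'evy particles, and Dombry and Eyi-Minko
\cite{DE} use them to reduce the convergence of maxima to a regular variation condition
on path space, which then has to be verified.

The aim of this paper is to prove the two theorems of \cite{DEH} without these tools.
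We represent the ranked initial positions through the arrival times of a single Poisson
process. This device is borrowed from LePage, Woodroofe and Zinn \cite{LWZ}, who used it
for sums attracted by a stable law. It is effective here if one works with the distance
rather than its square. The tail of the rescaled distance has an exponential bound on
the whole real line, and the triangle inequality then bounds the entire path of the
$k$th particle, uniformly in $n$, by a quantity tending to $-\infty$ with $k$. What is
left is a maximum of finitely many convergent functions.

Section \ref{sec:two} fixes the notation and states the two theorems. Section
\ref{sec:proofs} derives both from one lemma, and Section \ref{sec:conclude} comments
on the scope of the method. Three textbook facts are recalled in the Appendix.

\section{Maxima of squared Bessel processes and of Brownian scalar products}\label{sec:two}

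We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar
product in $\R^m$, where $m\ge1$ is a fixed integer. The space $C[0,\infty)$ carries the
topology of uniform convergence on bounded intervals. Given a Poisson process
$\{X_k,k\in\N\}$ on $\R$ with intensity $e^{-x}dx$ and, independently, i.i.d.\ standard
real Brownian motions $w_k$, the Brown-Resnick process is
\begin{equation}\label{eq:BR}
  M_B(t)=\max_{k\in\N}\bigl(X_k+w_k(t)-t/2\bigr),\qquad t\ge0 .
\end{equation}

Let $B_i,\widetilde B_i$, $i\in\N$, be independent standard Brownian motions in $\R^m$.
The processes $\xi_i=|B_i|^2$ are squared Bessel processes of dimension $m$. Put
\begin{equation}\label{eq:bn}
  b_n=2\ln n+(m-2)\ln(\ln n)-2\ln\Gamma(m/2)
\end{equation}
and, for $n$ so large that $b_n>0$, introduce the local processes
\[
  \xi_{i,n}(t)=\frac{\xi_i(1+t/b_n)-b_n(1+t/b_n)}{2},\qquad t\ge0 .
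\]
The first result is \cite[Theorem 2.1]{DEH}. All references to that paper are to its
arXiv version.

\begin{theo}\label{thm1}
As $n\to\infty$,
\[
  \max_{1\le i\le n}\xi_{i,n}\tod M_B
\]
in $C[0,\infty)$, and in particular in $C[0,1]$.
\end{theo}

Next consider the scalar products $\gamma_i=\langle B_i,\widetilde B_i\rangle$. For a
fixed $\kappa\in\R$ put
\begin{equation}\label{eq:bnstar}
  b_n^*=\ln n+(m/2-1)\ln(\ln n)-(m/2)\ln2-\ln\Gamma(m/2)+\kappa
\end{equation}
and, again for large $n$,
\[
  \gamma_{i,n}(t)=\gamma_i\bigl(1+t/(2b_n^*)\bigr)-b_n^*\bigl(1+t/(2b_n^*)\bigr),
  \qquad t\ge0 .
\]

\begin{theo}\label{thm2}
As $n\to\infty$,
\[
  \max_{1\le i\le n}\gamma_{i,n}\tod M_B-\kappa
\]
in $C[0,\infty)$, and in particular in $C[0,1]$.
\end{theo}

\begin{remark}
The case $\kappa=0$ is \cite[Theorem 2.2]{DEH} with its centering corrected. The
constant printed there has $(m/2-1)\ln2$ in place of $(m/2)\ln2$. This is the case
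$\kappa=\ln2$, where the limit is $M_B-\ln2$ and not $M_B$. For a direct check take
$m=2$. The printed constant is then $\ln n$, while $\gamma_1(1)$ has the Laplace
density $e^{-|x|}/2$, so that
$\P(\max_{i\le n}\gamma_i(1)-\ln n\le x)\to\exp(-e^{-x}/2)$.
\end{remark}

\section{Proofs}\label{sec:proofs}

By polarization, twice a Brownian scalar product is a squared Bessel process minus an
independent nonnegative process. Our main lemma allows for such a term and therefore
covers both theorems.

\begin{lem}\label{main}
Let $U_i$, $i\in\N$, be independent standard Brownian motions in $\R^m$. Independently
of them, let $Z_i$, $i\in\N$, be i.i.d.\ nonnegative continuous processes on
$[0,\infty)$. Suppose that $0<\beta_n\to\infty$ and
\begin{equation}\label{eq:cn}
  c_n:=\frac{n\,(\beta_n/2)^{m/2-1}e^{-\beta_n/2}}{\Gamma(m/2)}\to c\in(0,\infty).
\end{equation}
Then the processes
\[
  \eta_n(t)=\max_{1\le i\le n}
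  \Bigl(\frac{|U_i(1+t/\beta_n)|^2-\beta_n-t}{2}-Z_i(1+t/\beta_n)\Bigr),\qquad t\ge0,
\]
converge weakly in $C[0,\infty)$ to $M_B+\ln\theta$, where $\theta=c\,\E e^{-Z_1(1)}$.
\end{lem}

We begin with the law of the rescaled distance at time one.

\begin{lem}\label{tail}
In the setting of Lemma \ref{main}, let $Y_n=\sqrt{\beta_n}\,|U_1(1)|-\beta_n$ and
$H_n(y)=n\P(Y_n>y)$. There is a constant $C$ such that, for every $y\in\R$,
\begin{equation}\label{eq:tail}
  \lim_{n\to\infty}H_n(y)=ce^{-y}\qquad\text{and}\qquad \sup_n H_n(y)\le Ce^{-y}.
\end{equation}
\end{lem}

\begin{proof}
The density of $|U_1(1)|$ is $2^{1-m/2}r^{m-1}e^{-r^2/2}/\Gamma(m/2)$, $r>0$.
Substituting $r=(\beta_n+y)/\sqrt{\beta_n}$, we find that $n$ times the density of
$Y_n$ is
\[
  c_ne^{-y}\Bigl[(1+y/\beta_n)^{m-1}e^{-y^2/(2\beta_n)}\Bigr],\qquad y>-\beta_n .
\]
The bracket tends to $1$. Since $1+x\le e^x$, it is at most
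$e^{(2(m-1)y-y^2)/(2\beta_n)}\le e^{(m-1)^2/(2\beta_n)}$, which is bounded in $n$.
Integration and dominated convergence give \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
We construct copies of all the $\eta_n$ on one probability space, show that they
converge almost surely, and identify the limit.

\smallskip\noindent\emph{Coupling.}
Fix a unit vector $v\in\R^m$. As in \cite{DEH}, we split the paths at time one. Given
$U_1(1)$, the process $\sqrt{\beta_n}\,U_1(1+t/\beta_n)$, $t\ge0$, is a Brownian motion
started at a point of norm $\beta_n+Y_n$. By rotation invariance, its norm has the law
of the process $|(\beta_n+Y_n)v+W(t)|$, where $W$ is a standard Brownian motion in
$\R^m$ independent of $Y_n$. Hence $\eta_n$ is, in law, a symmetric function of $n$
i.i.d.\ copies of a triple $(Y_n,W,Z_1)$ with independent components. If the triples are
ranked by their first components, the remaining pairs are still i.i.d.\ and independent
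of the ranked values.

Let $S_1<S_2<\cdots$ be the arrival times of a unit rate Poisson process and let $W_k$
be i.i.d.\ copies of $W$, the sequences $(S_k)$, $(W_k)$, $(Z_k)$ being independent. The
function $H_n$ is a decreasing bijection from $(-\beta_n,\infty)$ onto $(0,n)$, and
$H_n(Y_n)/n$ is uniform on $(0,1)$. By fact (A) of the Appendix, the variables
\[
  Y_{k,n}=H_n^{-1}\bigl(nS_k/S_{n+1}\bigr),\qquad 1\le k\le n,
\]
are jointly distributed as $n$ independent copies of $Y_n$ in decreasing order.
Therefore $\eta_n\eqd\max_{k\le n}\zeta_{k,n}$, where
\begin{equation}\label{eq:zeta}
  \zeta_{k,n}(t)=\frac{|(\beta_n+Y_{k,n})v+W_k(t)|^2-\beta_n^2}{2\beta_n}
  -\frac t2-Z_k(1+t/\beta_n).
\end{equation}

\smallskip\noindent\emph{Almost sure convergence.}
Fix $T\in\N$ and write $\|W_k\|=\sup_{t\le T}|W_k(t)|$. Almost surely $S_k/k\to1$, by
the strong law of large numbers, and $\|W_k\|=o(\ln k)$, by fact (B) and the
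Borel-Cantelli lemma. Fix an outcome with these two properties.

For each $k$ we have $H_n(Y_{k,n})\to S_k$ as $n\to\infty$. Since the $H_n$ are
monotone, the limit in \eqref{eq:tail} gives $Y_{k,n}\to\ln(c/S_k)$. The first term of
\eqref{eq:zeta} equals
\[
  Y_{k,n}+\langle v,W_k(t)\rangle+\frac{|Y_{k,n}v+W_k(t)|^2}{2\beta_n},
\]
and $Z_k$ is continuous. Thus, uniformly on $[0,T]$,
\begin{equation}\label{eq:single}
  \zeta_{k,n}(t)\to\zeta_k(t):=\ln(c/S_k)-Z_k(1)+\langle v,W_k(t)\rangle-t/2,
  \qquad n\to\infty .
\end{equation}

The bound in \eqref{eq:tail} gives
\[
  Y_{k,n}\le\ln\frac{CS_{n+1}}{nS_k}\le K-\ln k,\qquad 1\le k\le n,
\]
with a finite $K$ that depends on the outcome but not on $k$ or $n$. Put
$d_k=K-\ln k+\|W_k\|$, so that $d_k\to-\infty$. Because $\beta_n+Y_{k,n}>0$, the
triangle inequality yields
\[
  0\le|(\beta_n+Y_{k,n})v+W_k(t)|\le\beta_n+d_k,\qquad t\in[0,T].
\]
If $d_k\le0$, the square of this norm is at most $\beta_n(\beta_n+d_k)$. As $Z_k\ge0$,
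we obtain for all large $k$
\begin{equation}\label{eq:envelope}
  \sup_{n\ge k}\ \sup_{t\in[0,T]}\zeta_{k,n}(t)\le d_k/2 .
\end{equation}

By \eqref{eq:single}, the functions $\zeta_{1,n}$ are bounded below on $[0,T]$,
uniformly in $n$. By \eqref{eq:envelope} there is consequently an $N$ such that
$\zeta_{k,n}\le\zeta_{1,n}$ on $[0,T]$ whenever $N<k\le n$. In the limit,
$\zeta_k\le\zeta_1$ on $[0,T]$ for $k>N$. (Such a comparison with the first path is
used for the limit process in \cite[Proposition 13]{KSH}.) Hence, for $n\ge N$,
\[
  \max_{k\le n}\zeta_{k,n}=\max_{k\le N}\zeta_{k,n}
  \longrightarrow\max_{k\le N}\zeta_k=\max_{k\in\N}\zeta_k
  \qquad\text{uniformly on }[0,T].
\]
Since $T\in\N$ was arbitrary, this convergence holds almost surely in $C[0,\infty)$.

\smallskip\noindent\emph{The limit.}
The points $\ln(c/S_k)$ form a Poisson process with intensity $ce^{-y}dy$. By fact (C),
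the points $\ln(c/S_k)-Z_k(1)$ also form a Poisson process, and the mean number of them
above $x$ is $\E[ce^{-x-Z_1(1)}]=\theta e^{-x}$. Shifted by $-\ln\theta$, they have
intensity $e^{-x}dx$. They are independent of the i.i.d.\ standard Brownian motions
$\langle v,W_k\rangle$. Comparing \eqref{eq:single} with \eqref{eq:BR} gives
$\max_k\zeta_k\eqd M_B+\ln\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In Lemma \ref{main} take $U_i=B_i$, $Z_i=0$ and, for large $n$, $\beta_n=b_n$. Then
$\eta_n=\max_{i\le n}\xi_{i,n}$. By \eqref{eq:bn},
$c_n=(b_n/(2\ln n))^{m/2-1}\to1$, so $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The processes $U_i=(B_i+\widetilde B_i)/\sqrt2$ and $V_i=(B_i-\widetilde B_i)/\sqrt2$
are independent standard Brownian motions in $\R^m$, and
$\gamma_i=|U_i|^2/2-|V_i|^2/2$. In Lemma \ref{main} take $Z_i=|V_i|^2/2$ and, for large
$n$, $\beta_n=2b_n^*$. Then $\eta_n=\max_{i\le n}\gamma_{i,n}$. By \eqref{eq:bnstar}
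and a Gaussian integral,
\[
  c_n=2^{m/2}e^{-\kappa}\Bigl(\frac{b_n^*}{\ln n}\Bigr)^{m/2-1}\to2^{m/2}e^{-\kappa},
  \qquad
  \E e^{-Z_1(1)}=\frac1{(2\pi)^{m/2}}\int_{\R^m}e^{-|x|^2}dx=2^{-m/2}.
\]
Thus $\theta=e^{-\kappa}$.
\end{proof}

\section{Conclusion and further work}\label{sec:conclude}

Both limit theorems follow from the convergence \eqref{eq:single} of each ranked path
and the uniform bound \eqref{eq:envelope}. The distribution of the scalar product is
never needed, because the subtracted square only shifts the limit by a constant. Other
quadratic forms can be treated in the same way. Let $\lambda_1,\dots,\lambda_r\ge0$ and
replace $\xi_i$ in Theorem \ref{thm1} by $\xi_i-\sum_j\lambda_jw_{i,j}^2$, where the
$w_{i,j}$ are further independent standard real Brownian motions. Lemma \ref{main} then
gives the limit $M_B-\frac12\sum_j\ln(1+\lambda_j)$.

The argument relies on the geometry of Brownian motion in $\R^m$. It bypasses the
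criterion for general triangular arrays in \cite[Lemma 3.1]{DEH} and does not reprove
it. It would be interesting to find an equally short coupling for norms of Gaussian
processes with dependent increments, where the conditional drift of a particle depends
on its initial position.

\section*{Appendix}

The following standard facts were used in the proof of Lemma \ref{main}.

\begin{enumerate}
\item[(A)] If $S_1<S_2<\cdots$ are the arrival times of a unit rate Poisson process,
then $(S_k/S_{n+1})_{1\le k\le n}$ has the law of $n$ independent uniform variables on
$(0,1)$ arranged in increasing order; see \cite[Section 13.6]{Breiman}.

\item[(B)] A standard Brownian motion $W$ in $\R^m$ satisfies
\[
  \P\Bigl(\sup_{t\le T}|W(t)|>x\Bigr)\le2m\,e^{-x^2/(2mT)},\qquad x,T>0 .
\]
Indeed, on this event some coordinate of $W$ or of $-W$ exceeds $a=x/\sqrt m$ by time
$T$. By the reflection principle, each of these $2m$ events has probability at most
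$e^{-a^2/(2T)}$.

\item[(C)] Let $\{y_k\}$ be a Poisson process on $\R$ with intensity $ce^{-y}dy$, and
let $z_k\ge0$ be i.i.d.\ random variables independent of it. Then $\{y_k-z_k\}$ is a
Poisson process with mean measure $A\mapsto\int_\R\P(y-z_1\in A)\,ce^{-y}dy$. This is a
case of the marking and mapping theorems; see \cite[Sections 5.2 and 2.3]{Kingman}.
\end{enumerate}

\end{document}
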